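\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{THE ELEMENTARY CLASS OF PERFECTOID VALUED FIELDS}
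\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}\begin{center}\textbf{Abstract}\end{center}
We determine which valued fields are elementarily equivalent to a perfectoid field, in equal and in mixed characteristic. This answers a question of Jahnke and Lavaud. The answer is an elementary class, so perfectoid fields of a fixed residue characteristic satisfy a compactness theorem. The main work is to reproduce, in rank one, the defect of a valuation of arbitrary rank.
\end{small}

\section{Introduction}

A perfectoid field is complete and has rank one, and neither property is elementary. Jahnke and Kartas \cite{JK} placed perfectoid fields in an elementary class of henselian fields with a distinguished element $\varpi$. They proved Ax--Kochen--Ershov principles for this class relative to the residue ring $\cO/\varpi$; see \cite{JS} for an extension to imperfect fields. Building on \cite{JK}, Jahnke and Lavaud \cite{JL} identified the elementary class generated by perfectoid fields in the language of rings. They showed that their axioms are too weak in the language of valued fields, and asked whether a natural strengthening suffices \cite[Question 2.3]{JL}. We prove that it does. In fact, every model of the stronger axioms is elementarily equivalent to a single perfectoid field.

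\subsection{The Class $\cP$}
Fix a prime $p$. All valued fields in this paper have residue characteristic $p$. We write $\cO_K$, $\m_K$, $vK$, $Kv$ and $K^h$ for the valuation ring, maximal ideal, value group, residue field and henselization of $(K,v)$. Unless another language is indicated, model theoretic notions refer to the language of valued fields.

An ordered abelian group $\Gamma\neq0$ is \textit{regularly dense} if $n\Gamma$ meets every interval $(\alpha,\beta)$ with $\alpha<\beta$, for every $n\geq1$. Let $\cP$ be the class of valued fields $K$ such that:
\begin{enumerate}[(P1)]
\item $K$ is henselian and $vK$ is regularly dense;
\item the Frobenius map of $\cO_K/p$ is surjective;
\item for every $0\neq\varpi\in\m_K$, the valuation ring $\cO_K[1/\varpi]$ is algebraically maximal, that is, it has no proper immediate algebraic extension.
\end{enumerate}
The strengthening proposed in \cite{JL} is the requirement that (P3) hold for every $\varpi$. The class $\cP$ is elementary: take the axioms given by \cite[Proposition 4.2.2]{JK} for a distinguished element $\varpi$, quantify over $\varpi$, and add regular density.

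In rank one, (P3) is automatic. The perfectoid fields are exactly the complete members of $\cP$ of rank one.

\subsection{Main Results}

\begin{thm}\label{main}
A valued field of residue characteristic $p$ is elementarily equivalent to a perfectoid field if and only if it belongs to $\cP$. In particular, $\cP$ is the elementary class generated by the perfectoid fields of residue characteristic $p$.
\end{thm}

We deduce this from a comparison theorem and a realization theorem. For a valued field $F$, put $\RV(F)=F^\times/(1+\m_F)$ and let $\rv(a)$ be the class of $a$. There is an exact sequence
\[
1\to Fv^\times\to\RV(F)\xrightarrow{\ v\ }vF\to0 .
\]
For a profinite group $G$, a \textit{$G$-field} is a valued field on which $G$ acts by field automorphisms, with open stabilizers and with $v(ga)=v(a)$. The action need not be faithful. If $K$ is perfect and henselian, its algebraic closure $\ov K$ is a $G_K$-field, where $G_K=\Gal(\ov K|K)$. For an algebraically closed field $C$, let $C_{\mathrm{alg}}$ be the algebraic closure of the prime field in $C$.

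\begin{thm}\label{comp}
Let $K,L\in\cP$, and fix an isomorphism $G_K\cong G_L$. Suppose that there are
\begin{enumerate}[(i)]
\item equivariant group homomorphisms $\rho:\RV(\ov K)\to\RV(\ov L)$ and $\rho':\RV(\ov L)\to\RV(\ov K)$ which restrict to mutually inverse isomorphisms of the residue fields;
\item an equivariant isomorphism of valued fields $\ov K_{\mathrm{alg}}\to\ov L_{\mathrm{alg}}$ which agrees with $\rho$ on residue fields.
\end{enumerate}
Then $K\equiv L$.
\end{thm}

\begin{thm}\label{real}
Let $G$ be a second countable profinite group with $\cd_pG\leq1$. Let $C$ be a countable algebraically closed $G$-field with a non-trivial valuation of any rank. Assume that the kernel of the action of $G$ on $\RV(C)$ is pro-$p$. Then there are a perfectoid field $L$, an isomorphism $G\cong G_L$, and equivariant isomorphisms
\[
\ov L_{\mathrm{alg}}\cong C_{\mathrm{alg}},\qquad \RV(\ov L)\cong\RV(C)\times D,
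\]
where $D$ is a $\Q$-vector space with trivial action. The first is an isomorphism of valued fields. The second is a group isomorphism which restricts to a field isomorphism $\ov Lv\cong Cv$ compatible with the first.
\end{thm}

\begin{rem}
The homomorphisms in Theorem \ref{comp} need not respect the orderings of the value groups. This freedom is what lets us pass to rank one. It would not be enough to take a rank one subquotient of the valuation on an $\aleph_1$-saturated model. Such a subquotient is maximal \cite[Theorem 1.13]{AK}, so it has no defect, whereas members of $\cP$ can have defect.
\end{rem}

\begin{rem}
Several ideas come from earlier work. The passage to a tame coarsening of an elementary extension is due to Jahnke and Kartas \cite{JK}. The use of equivariant embeddings of algebraic closures follows the model theory of PAC fields \cite{JaKi,CDM}. Lifting across the ramification group by means of $\cd_p\leq1$ goes back to \cite{KPR}.
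\end{rem}

\subsection{Outline}
\begin{itemize}
\item \textbf{Background and Lemmas:} Section \ref{prelim} lists the results we quote and the first properties of $\cP$. Section \ref{curves} constructs a canonical valuation on a constant extension of a function field in one variable.
\item \textbf{Proofs:} Theorems \ref{comp} and \ref{real} are proved in sections \ref{scomp} and \ref{sreal}.
\item \textbf{Conclusion:} Section \ref{smain} contains the proof of Theorem \ref{main}, two consequences, and an example with defect.
\end{itemize}

\section{Preliminaries: Ramification, Tame Fields, Function Fields}\label{prelim}

\subsection{Quoted Results}

\noindent\textbf{Fact I} (\cite[Chapter 5]{EP}). Let $F$ be a valued field, and extend its valuation to $\ov F$. The decomposition group surjects onto $\operatorname{Aut}(\ov Fv|Fv)$. The kernel, which is the inertia group, surjects onto $\Hom(v\ov F/vF,\ov Fv^\times)$ through its action on $\RV(\ov F)$. The kernel of the action on $\RV(\ov F)$ is the ramification group, and it is pro-$p$.

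\smallskip
\noindent\textbf{Fact II} (\cite{K2}). A henselian field is tame if and only if it is algebraically maximal, its residue field is perfect and its value group is $p$-divisible. A tame field has trivial ramification group. If $T$ is tame and $T\subset F$ is an extension of valued fields with $vT$ existentially closed in $vF$ and $Tv$ existentially closed in $Fv$, then $T$ is existentially closed in $F$.

\smallskip
\noindent\textbf{Fact III} (\cite{K1,K3}). Let $A$ be an algebraically closed valued field and $F|A$ a finitely generated valued extension of transcendence degree one. By henselian rationality and the generalized stability theorem, one of the following holds for a suitable $x\in F$.
\begin{enumerate}[(a)]
\item $F|A$ is immediate and $F^h=A(x)^h$.
\item $vF=vA\oplus\Z v(x)$, $Fv=Av$ and $F^h=A(x)^h$.
\item $vF=vA$, the element $x$ is a unit whose residue is transcendental over $Av$, and $F^h|A(x)^h$ is finite and unramified.
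\end{enumerate}

\noindent\textbf{Fact IV} (\cite[I.3.4, II.2.2]{Se}). A profinite group $G$ has $\cd_pG\leq1$ if and only if continuous homomorphisms from $G$ lift along every surjection of profinite groups with pro-$p$ kernel. It suffices to test surjections of finite groups. The absolute Galois group of a field of characteristic $p$ has this property.

\smallskip
\noindent\textbf{Fact V} (\cite[Section 3]{Sch}). The tilt $L^\flat$ of a perfectoid field $L$ of characteristic zero is a perfectoid field of characteristic $p$ with the same value group. The multiplicative map $b\mapsto b^\sharp$ induces a surjective ring homomorphism $\cO_{L^\flat}\to\cO_L/p$. Tilting identifies the finite \'etale algebras over $L$ and $L^\flat$, compatibly with extensions of perfectoid fields.

\subsection{First Properties of $\cP$}
Let $K\in\cP$. By (P2), $K$ and $Kv$ are perfect, and every $\gamma\in vK$ with $0\leq\gamma<v(p)$ is divisible by $p$. Regular density then shows that $vK$ is $p$-divisible. By clearing denominators, it also shows that $n\,vK$ is dense in $v\ov K$ for each $n\geq1$.

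\begin{lm}\label{inv}
For $K\in\cP$ and $E|K$ finite, $\RV(\ov K)^{G_E}=\RV(E)$.
\end{lm}
\begin{proof}
The group $v\ov K/vE$ has no $p$-torsion. By Fact I, an element fixed by inertia therefore has its value in $vE$. After division by an element of $\RV(E)$, a $G_E$-invariant element lies in $\ov Kv^\times$. It then lies in $Ev$, since $Ev$ is perfect.
\end{proof}

The next lemma is the argument of \cite{JK}, applied to an infinitesimal $\varpi$. Here we need (P3) for all $\varpi$.

\begin{lm}\label{tame}
Every $(N,v)\in\cP$ has an elementary extension $(N',v)$ with a coarsening $w$ such that $w|_N=v|_N$, and $(N',w)$ is tame with non-trivial divisible value group.
\end{lm}
\begin{proof}
As $vN$ is dense, some elementary extension $N'$ contains an element $\varpi$ with $0<n\,v(\varpi)<\gamma$ for all $n\geq1$ and all positive $\gamma\in vN$. Let $w$ have valuation ring $\cO_{N'}[1/\varpi]$. Its value group is $vN'/H$, where $H$ is the convex hull of $\Z v(\varpi)$. Since $H\cap vN=0$, the restriction of $w$ to $N$ is $v$. Since $H\neq0$, regular density makes $vN'/H$ divisible.

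The residue field $N'w$ is the fraction field of a quotient of $\cO_{N'}/p$, so it is perfect. Finally, $w$ is henselian, and it is algebraically maximal by (P3). Apply Fact II.
\end{proof}

\begin{lm}\label{cd}
For $N\in\cP$, we have $\cd_pG_N\leq1$.
\end{lm}
\begin{proof}
In the notation of Lemma \ref{tame}, Facts I and II give $G_{N'}\cong G_{N'w}$. Hence $\cd_pG_{N'}\leq1$. Let $\Delta'\to\Delta$ be a surjection of finite groups whose kernel is a $p$-group. A homomorphism $G_N\to\Delta$ lifts exactly when there is a Galois $\Delta'$-algebra with the corresponding Galois $\Delta$-algebra as its ring of invariants under the kernel. This is an existential condition on structure constants. It holds in $N'$, hence in $N$.
\end{proof}

\section{A Canonical Valuation on Constant Extensions}\label{curves}

\begin{defn}
An \textit{$\RV$-embedding} is a group homomorphism $\RV(F)\to\RV(\Om)$ which restricts to an embedding of residue fields and induces an embedding of ordered value groups.
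\end{defn}

\begin{pr}\label{can}
Let $A\subset\Om$ be algebraically closed valued fields, and denote the valuation of $\Om$ by $w$. Let $F|A$ be as in Fact III, and let $\rho:\RV(F)\to\RV(\Om)$ be an $\RV$-embedding over $\RV(A)$. Then $w$ extends to a valuation $W$ on $\cF=\Frac(F\otimes_A\Om)$ with the following properties.
\begin{enumerate}[(i)]
\item The residue field of $W$ is $\Om w$.
\item If $a\in F^\times$, $c\in\Om^\times$ and $\rho(\rv a)=\rv c$, then $W(a/c-1)>0$.
\item Let $\sigma,\tau$ be valuation preserving automorphisms of $F,\Om$ which restrict to the same automorphism of $A$ and satisfy $\rho\sigma=\tau\rho$. Then $\sigma\otimes\tau$ preserves the valuation ring of $W$.
\end{enumerate}
\end{pr}
\begin{proof}
Take $x$ as in Fact III. In each case we characterize $W$ without reference to $x$, and (iii) follows from this characterization.

\smallskip
\noindent\textbf{Case (a).} Here the valuation on $A$ is non-trivial. Call a common extension of the valuations of $F$ and $\Om$ to $\cF$ \textit{approximable} if every quantifier free formula over $\Om$ which is satisfied by a tuple from $F$ is satisfied by a tuple from $A$. We show that there is exactly one such valuation.

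For existence, write $F=A(\xi)$ with $\xi$ an $m$-tuple containing $x$. Since $A$ is existentially closed in $F$, some ultrafilter $\mathcal U$ on $A^m$ contains all sets defined by quantifier free formulas over $A$ that hold for $\xi$. It gives an embedding $F\to A^{\mathcal U}\subset\Om^{\mathcal U}$. The image of $x$ is not in $\Om$, so the compositum of $F$ and $\Om$ is $\cF$. The induced valuation is approximable.

Now let $W$ be approximable. The set $\Sigma=\{v(x-a)\mid a\in A\}$ has no largest element. There are two possibilities.
\begin{itemize}
\item For each $b\in\Om$ there is $a\in A$ with $w(b-a)<v(x-a)$. Then $\rv(x-b)=\rv(a-b)$. This determines $W$ on $\Om(x)$, and $\Om(x)|\Om$ is immediate.
\item Some $b\in\Om$ satisfies $w(b-a)\geq v(x-a)$ for all $a\in A$. Since $\Sigma$ has no largest element, $w(b-a)=v(x-a)$ for all $a$, and $W(x-b)>\Sigma$. If $\delta\in w\Om$ and $\delta>\Sigma$, no $a\in A$ satisfies $w(a-b)\geq\delta$. Hence $W(x-b)<\delta$. Thus $W(x-b)$ lies outside $w\Om$, in a prescribed cut. Again $W$ is determined on $\Om(x)$, with residue field $\Om w$.
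\end{itemize}
As $F\subset A(x)^h$, we have $\cF\subset\Om(x)^h$. This gives uniqueness and (i). Property (ii) holds because $\RV(F)=\RV(A)$.

\smallskip
\noindent\textbf{Case (b).} For $a\in F^\times$, choose $c_a\in\Om$ with $\rv c_a=\rho(\rv a)$. Put $u=x/c_x$. Because $\rho$ preserves the ordering, the Gauss valuation on $\Om(u)$ restricts to the given valuation on $A(x)$. Since $F\subset A(x)^h$, it induces a valuation $W_0$ on $\cF\subset\Om(u)^h$, with residue field $\Om w(\bar u)$. If $v(a)\in n\,v(x)+vA$, then $a/c_a$ has residue $\bar u^n$.

Thus $W_0$ is the unique common extension for which $a/c_a$ is a unit with residue transcendental over $\Om w$ whenever $v(a)\notin vA$. There is a unique place of its residue field over $\Om w$ which sends the residues of all $a/c_a$ to $1$, namely $\bar u\mapsto1$. Let $W$ be the composite of $W_0$ with this place.

\smallskip
\noindent\textbf{Case (c).} Give $\Om(x)$ the Gauss valuation. The ring $Fv\otimes_{Av}\Om w$ is a domain, since $Av$ is algebraically closed. Therefore $F^h\otimes_{A(x)^h}\Om(x)^h$ is an unramified field extension of $\Om(x)^h$. It follows that there is a unique common extension $W_0$ on $\cF$ for which $Fv$ and $\Om w$ are algebraically independent over $Av$. Its residue field is $\Frac(Fv\otimes_{Av}\Om w)$.

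The embedding $\rho:Fv\to\Om w$ defines a rational point of the regular one-dimensional scheme $\Spec(Fv\otimes_{Av}\Om w)$. Let $W$ be the composite of $W_0$ with the discrete valuation at this point. Then (i) holds. For (ii), we may divide $a$ and $c$ by an element of $A$ and assume that they are units. The residue $\bar a\otimes\rho(\bar a)^{-1}$ of $a/c$ takes the value $1$ at the point.
\end{proof}

\section{Proof of Theorem \ref{comp}}\label{scomp}

\subsection{Equivariant Embeddings}

\begin{pr}\label{emb}
Let $N\in\cP$ be $\aleph_1$-saturated, and put $G=G_N$. Let $A\subset A'$ be countable algebraically closed $G$-fields with $\operatorname{trdeg}(A'|A)=1$. Let $f:A\to\ov N$ be an equivariant embedding of valued fields, and let $\rho:\RV(A')\to\RV(\ov N)$ be an equivariant $\RV$-embedding extending the map induced by $f$. Then $f$ extends to an equivariant embedding of valued fields $A'\to\ov N$ which induces $\rho$.
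\end{pr}
\begin{proof}
Identify $A$ with $f(A)$. For $0\neq a\in A'$, choose $c_a\in\ov N$ with $\rv c_a=\rho(\rv a)$. It is enough to find an equivariant $A$-algebra homomorphism $h:A'\to\ov N$ such that
\begin{equation}\label{lead}
v(h(a)/c_a-1)>0
\end{equation}
for all $a\neq0$.

\smallskip
\noindent\textbf{Step 1: Reduction to finitely many elements.} The element $h(a)$ must lie in the finite extension of $N$ fixed by the stabilizer of $a$. Take its coordinates in a basis of that extension as unknowns. Every $a$ has a finite orbit, and the valuation on a finite extension of $N$ can be read off from the norm. Hence our requirements form a countable set of formulas over $N$.

By saturation, it suffices to treat a finite $G$-stable set $S\subset A'\setminus\{0\}$ not contained in $A$. We must find an equivariant homomorphism $h:A[S]\to\ov N$ over $A$ satisfying \eqref{lead} for $a\in S$.

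\smallskip
\noindent\textbf{Step 2: Descent.} Let $G$ act diagonally on $R=A[S]\otimes_A\ov N$. By Galois descent, $R_0=R^G$ is a finitely generated $N$-algebra and $R=R_0\otimes_N\ov N$. An $N$-algebra homomorphism $R_0\to N$ therefore gives an equivariant $h:A[S]\to\ov N$.

For $a\in S$, put $z_a=a\otimes c_a^{-1}-1$, and form the polynomial $\prod_{z\in Gz_a}(T-z)\in R_0[T]$. Let $e_1,\dots,e_r$ be the non-leading coefficients of these polynomials. If $R_0\to N$ sends every $e_j$ into $\m_N$, then the images of all the roots have positive value. In that case \eqref{lead} holds on $S$.

\smallskip
\noindent\textbf{Step 3: Finding the point.} Take $(N',w)$ from Lemma \ref{tame}. The group $G'=G_{N'}$ surjects onto $G$, and $(\ov N,v)$ is a valued subfield of $\Om=(\ov{N'},w)$. Apply Proposition \ref{can} to $F=A(S)$ and $\Om$. We obtain a valuation $W$ on $\cF$ which is invariant under the diagonal action of $G'$. Since $W(z_a)>0$, invariance gives $W(e_j)>0$ for all $j$.

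Put $F'=\cF^{G'}$. This field contains $N'$ and the image of $R_0$. Its residue field is contained in $(\Om w)^{G'}=N'w$. The group $wN'$ is non-trivial and divisible, hence existentially closed in every ordered abelian group containing it. By Fact II, $(N',w)$ is existentially closed in $(F',W)$.

Consequently some $N$-algebra homomorphism $R_0\to N'$ gives every $e_j$ positive $w$-value, and therefore positive $v$-value. Since $(N,v)\preceq(N',v)$, there is such a homomorphism to $N$.
\end{proof}

\subsection{Back and Forth}
Let $K,L$ be as in Theorem \ref{comp}. Let $M,N$ be their ultrapowers along a non-principal ultrafilter $\mathcal U$ on the natural numbers. Both are $\aleph_1$-saturated members of $\cP$.

We first transfer the hypotheses to $M$ and $N$. Every finite Galois extension of $M$ has the form $\prod_{\mathcal U}K_i$, with $K_i|K$ Galois of bounded degree. Its group is $\prod_{\mathcal U}\Gal(K_i|K)$. Replacing each $K_i$ by the corresponding extension $L_i$ of $L$ gives an isomorphism $G_M\cong G_N$ above $G_K\cong G_L$. Denote this group by $G$. By Lemma \ref{inv}, $\rho$ maps $\RV(K_i)$ into $\RV(L_i)$, and similarly for $\rho'$. Taking ultraproducts gives homomorphisms between $\RV(\ov M)$ and $\RV(\ov N)$ which satisfy (i). We still call them $\rho,\rho'$.

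Let $\mathcal I$ be the set of equivariant isomorphisms of valued fields $f:A\to B$ which agree with $\rho$ on residue fields, where $A\subset\ov M$ and $B\subset\ov N$ are countable, algebraically closed and $G$-stable. By (ii), $\mathcal I$ is not empty.

Let $f:A\to B$ belong to $\mathcal I$, and let $x\in M\setminus A$. The algebraic closure $A'$ of $A(x)$ in $\ov M$ is $G$-stable. The homomorphism $r\mapsto f(r)/\rho(r)$ on $\RV(A)$ is equivariant and trivial on $Av^\times$. Since $G$ acts trivially on $vA$, it factors through a homomorphism
\[
\chi:vA\to\RV(\ov N)^G .
\]

We extend $\chi$ to $vA'$. There is nothing to do unless $vA'=vA\oplus\Q\gamma$ for some $\gamma$. In that case, let $\phi:v\ov M\to v\ov N$ be induced by $\rho$. Choose elements $r_n\in\RV(N)$, $n\geq1$, with $r_{mn}^m=r_n$, such that $\phi(\gamma)+v(r_1)$ realizes over $vB$ the cut corresponding to that of $\gamma$ over $vA$. Any finitely many of these conditions can be met, because $n\,vN$ is dense in $v\ov N$. Saturation gives all of them. Put $\chi(m\gamma/n)=r_n^m$.

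Now $r\mapsto\rho(r)\chi(v(r))$ is an equivariant $\RV$-embedding of $\RV(A')$. It extends the map induced by $f$ and agrees with $\rho$ on the residue field. By Proposition \ref{emb}, $f$ extends to a member of $\mathcal I$ defined on $A'$.

The same argument with $\rho'$ extends $f$ so that its range contains any given element of $N$. Each member of $\mathcal I$ restricts to an isomorphism $A\cap M\to B\cap N$. These restrictions form a back-and-forth system. Hence $M\equiv N$, and so $K\equiv L$. \qed

\section{Proof of Theorem \ref{real}}\label{sreal}

Let $G$ and $C$ be as in the theorem. We construct an action of $G$ on an algebraically closed field of rank one. We then enlarge this field until the fixed field satisfies (P2) and the action is faithful.

\subsection{Lifting an Action}

\begin{lm}\label{lift}
Let $F$ be a $G$-field, and extend its valuation to $\ov F$. Suppose that the action on $\RV(F)$ is extended to an action on the group $\RV(\ov F)$ which has open stabilizers, is trivial on $v\ov F$, and is by field automorphisms on $\ov Fv$. Then this action is induced by a $G$-field structure on $\ov F$ extending that of $F$.
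\end{lm}
\begin{proof}
The field $\ov F$ is algebraic over $F^G$. Let $Z$ be its decomposition group over $F^G$. Let $Z_1\subset Z$ be the kernel of the action on the set $F\sqcup\RV(\ov F)$. By Fact I, $Z_1$ is pro-$p$.

For $g\in G$, the conjugacy of extensions of a valuation shows that $g|_F$ extends to an element of $Z$. On $\RV(\ov F)$, this element differs from $g$ by an automorphism which is trivial on $\RV(F)$ and on $v\ov F$, and which restricts to a field automorphism of $\ov Fv$. By Fact I, every such automorphism comes from the decomposition group over $F$.

The given actions therefore define a homomorphism $G\to Z/Z_1$. It is continuous because stabilizers are open. By Fact IV, it lifts to $Z$.
\end{proof}

\subsection{Passing to Rank One}
The field $C$ is algebraic over $C^G$. Choose units $x_i\in C^G$ whose residues form a transcendence basis of $Cv|\F_p$. Choose $y_j\in C^G$ whose values form a $\Q$-basis of $vC/vC_{\mathrm{alg}}$. The subfield $F=C_{\mathrm{alg}}(x_i,y_j)$ is $G$-stable. Its valuation is monomial in the $x_i$ and $y_j$, and
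\[
\RV(F)=\RV(C_{\mathrm{alg}}(x_i))\times\bigoplus_j\rv(y_j)^{\Z}.
\]

Regard $vC_{\mathrm{alg}}$ as $0$ or $\Q$. Define a real monomial valuation $v'$ on $F$ by keeping the valuation on $C_{\mathrm{alg}}(x_i)$ and giving the $y_j$ real values which are $\Q$-linearly independent modulo $\Q$. It is $G$-invariant, and the displayed formula gives an equivariant isomorphism $\RV(F,v')\cong\RV(F,v)$.

Let $\Om_0$ be an algebraic closure of $F$ with an extension of $v'$. Extend the last isomorphism first to the algebraically closed residue fields. Then use the divisibility of $\RV(C)$ to extend it to a homomorphism $\RV(\Om_0)\to\RV(C)$. This is bijective on residue fields and on value groups, so it is an isomorphism. By Lemma \ref{lift}, we can make $\Om_0$ a $G$-field in such a way that
\begin{equation}\label{start}
\RV(\Om_0)\cong\RV(C)
\end{equation}
is equivariant. Moreover, $(\Om_0)_{\mathrm{alg}}=C_{\mathrm{alg}}$ as $G$-fields. From now on we write $v$ for the real valuations.

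\begin{defn}
An extension $\Om\subset\Om'$ of countable algebraically closed real-valued $G$-fields is \textit{admissible} if the residue fields agree and $\RV(\Om')=\RV(\Om)\times D$ for a $\Q$-vector space $D$ fixed pointwise by $G$. We call $\Om$ \textit{good} if $L=\Om^G$ has dense value group and the Frobenius map of $\cO_L/p$ is surjective.
\end{defn}

The union of a countable, continuous, well-ordered chain of admissible extensions is admissible. The union of a chain of good fields is good.

For $L=\Om^G$, the map $G\to G_L$ is surjective. Hence the valuation of $L$ extends uniquely to $\Om$, so $L$ is henselian. If $\Om$ is good, then $L\in\cP$ and its completion $\widehat L$ is perfectoid.

\subsection{Surjectivity of Frobenius}

\begin{lm}\label{good}
Every countable algebraically closed $G$-field $\Om$ with a non-trivial real valuation has a good admissible extension.
\end{lm}
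\begin{proof}
In characteristic $p$, the field $\Om^G$ is perfect, so $\Om$ is good. Assume that the characteristic is zero.

Let $a\in\cO_{\Om^G}$, and choose $b\in\Om$ with $b^p=a$. Then $v(gb-b)\geq v(p)/(p-1)$ for all $g\in G$. Choose a real number $\delta\notin v\Om$ with
\[
\frac{v(p)}p<\delta<\frac{v(p)}{p-1}.
\]
Give $\Om(x)$ the monomial valuation with $v(x-b)=\delta$, and let $G$ fix $x$. Since $v(gb-b)>\delta$, this is a $G$-field in which $\rv(x-b)$ is fixed. Also
\[
x^p\equiv b^p+(x-b)^p\equiv a\pmod p .
\]

A compatible system of roots of $\rv(x-b)$ gives $\RV(\ov{\Om(x)})=\RV(\Om)\times\Q$. Let $G$ act trivially on the second factor. Lemma \ref{lift} makes $\ov{\Om(x)}$ an admissible extension of $\Om$, and its fixed field contains a $p$-th root of $a$ modulo $p$. The case $a=0$ also makes the value group of the fixed field dense.

Carry out this step successively for all $a\in\cO_{\Om^G}$. Then repeat the whole procedure countably many times and take the union.
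\end{proof}

\subsection{Making the Action Faithful}

Let $L\in\cP$ have rank one, and let $\delta\notin v\ov L$ be a real number. Adjoin a variable $s$ of value $\delta$ and a compatible system of its roots, and put $L_\delta=L(s^{\Q})^h$. Every element of $G_L$ extends to $\ov L(s^\Q)^h$ so as to fix $s^\Q$. Thus we have an exact sequence
\[
1\to Q\to G_{L_\delta}\to G_L\to1 .
\]
The field $\ov L(s^\Q)^h$ has algebraically closed residue field and divisible value group. By Fact I, its absolute Galois group $Q$ is pro-$p$.

\begin{lm}\label{AS}
Let $V$ be a simple finite $\F_p[G_L]$-module. For all sufficiently large $\delta\notin v\ov L$, there is a surjection $G_{L_\delta}\to V\rtimes G_L$ over $G_L$.
\end{lm}
\begin{proof}
First let $L$ have characteristic $p$. Choose a finite Galois extension $E|L$ through whose group the action on $V$ factors. The dual $V^\vee$ is simple, so it embeds in the regular representation. By the normal basis theorem, we may regard it as a Galois stable additive subgroup of $E$. Take $\delta>v(a)$ for all $0\neq a\in V^\vee$.

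For such $a$, the equation $X^p-X=a/s$ has no solution in $\ov L(s^\Q)^h$. Otherwise it would have one in $\ov L(z)^h$, where $z^{p^km}=s$ for some $k\geq0$ and $m$ prime to $p$. Over that field the equation is equivalent to
\[
X^p-X=a^{1/p^k}z^{-m}.
\]
The value of the right side is negative and is not divisible by $p$ in $v\ov L\oplus\Z v(z)$. So there is no solution.

Choose roots $\vartheta_a$ of these Artin--Schreier equations. By what we just proved, the homomorphism
\[
Q\to\Hom(V^\vee,\F_p)=V,\qquad \sigma\mapsto(a\mapsto\sigma\vartheta_a-\vartheta_a)
\]
is surjective. It is $G_{L_\delta}$-equivariant. Dividing $G_{L_\delta}$ by its kernel gives an extension of $G_L$ by $V$, which splits by Fact IV.

Now let $L$ have characteristic zero. The ring $\cO_{L_\delta}/p$ is additively generated by the monomials $as^q$ of non-negative value, with $a\in L^\times$ and $q\in\Q$. By Fact V, we can write $a=b^\sharp u$ with $b\in\widehat L^\flat$ and $u\equiv1\bmod p$. Hence each such monomial is a $p$-th power modulo $p$, and $\widehat{L_\delta}$ is perfectoid.

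The chosen roots of $s$ give an element $s^\flat$ of its tilt, together with compatible roots. The same description of the monomials shows that the valuation ring of $\widehat L^\flat((s^\flat)^\Q)$ surjects onto $\cO_{L_\delta}/p$. This subfield is therefore dense in the tilt of $\widehat{L_\delta}$. Completion does not change the absolute Galois group of a henselian field of rank one. So Fact V identifies $G_{L_\delta}\to G_L$ with the corresponding map for $\widehat L^\flat$, and the first case applies.
\end{proof}

\begin{pr}\label{shrink}
Let $\Om$ be a good admissible extension of $\Om_0$, and let $P$ be the kernel of the action of $G$ on $\Om$. If $P\neq1$, then $\Om$ has a good admissible extension on which the kernel is strictly smaller.
\end{pr}
\begin{proof}
By \eqref{start} and the hypothesis on $C$, the group $P$ is pro-$p$. Put $L=\Om^G$, so that $G_L=G/P$. Choose an open normal subgroup $U\subset G$ not containing $P$. The Frattini quotient of $P/(P\cap U)$ is a non-zero finite $\F_p[G_L]$-module. Let $V=P/P'$ be a simple quotient of it. By Lemma \ref{cd}, we have $G/P'\cong V\rtimes G_L$ over $G_L$.

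Take $\delta$ as in Lemma \ref{AS}. The surjection $G_{L_\delta}\to V\rtimes G_L$ has pro-$p$ kernel. Hence $G\to G/P'$ lifts to a homomorphism $G\to G_{L_\delta}$. It defines an action of $G$ on $\Om'=\ov{L_\delta}$ which extends the action on $\Om$ and has kernel contained in $P'$.

We have $\RV(\Om')=\RV(\Om)\times\rv(s^\Q)$, and $G$ fixes $s^\Q$. So $\Om'$ is admissible over $\Om$. Now apply Lemma \ref{good} to $\Om'$.
\end{proof}

\subsection{End of the Proof}
Start with a good admissible extension of $\Om_0$. Apply Proposition \ref{shrink} repeatedly, taking unions at countable limit ordinals. A second countable space has no strictly decreasing sequence of closed subsets of length $\omega_1$. Hence at some countable stage we reach a good admissible extension $\Om$ on which $G$ acts faithfully.

Let $L$ be the completion of $\Om^G$. It is perfectoid, and $G_L=G$. The field $\Om$ is dense in $\ov L$. Therefore $\ov L_{\mathrm{alg}}=C_{\mathrm{alg}}$ and
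\[
\RV(\ov L)=\RV(\Om)\cong\RV(C)\times D,
\]
with the required compatibilities. \qed

\section{Proof of Theorem \ref{main} and Further Results}\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
The class $\cP$ is elementary and contains the perfectoid fields of residue characteristic $p$. This gives one direction.

Conversely, let $K\in\cP$. We may replace $K$ by a countable elementary substructure. Then $G_K$ is second countable, and $\cd_pG_K\leq1$ by Lemma \ref{cd}. The kernel of its action on $\RV(\ov K)$ is pro-$p$ by Fact I. Theorem \ref{real}, applied to $G_K$ and $C=\ov K$, gives a perfectoid field $L$ with
\[
G_L\cong G_K,\qquad\ov L_{\mathrm{alg}}\cong\ov K_{\mathrm{alg}},\qquad\RV(\ov L)\cong\RV(\ov K)\times D .
\]
Let $\rho$ be the inclusion of the first factor and $\rho'$ the projection onto it. Theorem \ref{comp} gives $K\equiv L$.
\end{proof}

\begin{cor}
Let $T$ be a set of sentences in the language of valued fields. If each finite subset of $T$ holds in some perfectoid field of residue characteristic $p$, then $T$ holds in such a field. Equivalently, every ultraproduct of these fields is elementarily equivalent to one of them.
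\end{cor}
\begin{proof}
By compactness, $T$ has a model in $\cP$.
\end{proof}

\begin{cor}
Every tame field of residue characteristic $p$ with regularly dense value group is elementarily equivalent to a perfectoid field.
\end{cor}
\begin{proof}
As observed in \cite{JL}, a tame field satisfies (P2) by \cite[Theorem 1.2]{KR}. It satisfies (P3) because its coarsenings are tame \cite[Lemma 3.14]{K2}.
\end{proof}

\begin{ex}
Let $G=\Z_p$ act trivially on $\ov\Q$, equipped with a $p$-adic valuation. Theorem \ref{real} gives a perfectoid field $L\supset\ov\Q$ with $G_L\cong\Z_p$ acting trivially on $\RV(\ov L)$. By Lemma \ref{inv}, $L$ has residue field $\ov\F_p$ and divisible value group. Its unique extension of degree $p^n$ therefore has defect $p^n$. The field $\mathbb C_p$ has the same residue field, the same algebraic part and an elementarily equivalent value group, but $L\not\equiv\mathbb C_p$. Thus these three invariants would not suffice for the proof of Theorem \ref{main}: the ramification group has to be realized as well.
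\end{ex}

\end{document}
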